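\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Siegel Julia sets of prescribed computational complexity}
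\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic Siegel Julia sets are known to admit arbitrarily high lower bounds on their complexity. We show that the complexity can be prescribed exactly, up to polynomial-time equivalence. Every computably enumerable set of integers, written in unary, is equivalent to a Siegel Julia set whose parameter and filled Julia set are computable in polynomial time. The upper bound comes from an algorithm which works for all rotation numbers of high type. It also yields Siegel and Cremer Julia sets which are computable in polynomial time.
\end{abstract}
\maketitle

\section{Foreword}

How long does it take to draw a quadratic Julia set? Some cannot be drawn at all \cite{BY1}. Binder, Braverman and Yampolsky \cite{BBY} proved that, for any computable time bound, there is a computable Siegel Julia set on which every algorithm exceeds the bound at infinitely many magnifications. Similar theorems were later obtained for Cremer parameters by Dudko and Yampolsky \cite{DY2}, and for real parameters by Rojas and Yampolsky \cite{RY}. These results give no matching upper bound. Indeed, to our knowledge no Julia set with an irrationally indifferent point has been shown to be computable in polynomial time. The existence of an easy Cremer Julia set was raised, and judged unlikely, in \cite{BBY}; it is Question (I) of \cite{DY2}.

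In this paper we realize every complexity, from polynomial time up to the Halting Problem, by a Siegel Julia set. The lower bounds hold at all large magnifications. They owe nothing to the cost of reading the parameter, which is itself poly-time. The upper bounds come from a new algorithm, which also answers the question about Cremer Julia sets in the affirmative.

We build on several earlier ideas. Tuning the size of a Siegel disk by sparse large entries of the continued fraction goes back to \cite{BY1,BBY}. In \cite{BY2}, Braverman and Yampolsky prescribed the conformal radius in this way. By padding the expansion they made the parameter poly-time, conditionally on a weak form of the Marmi--Moussa--Yoccoz conjecture. That conjecture is now known for numbers of high type \cite{CC}, and our lower bounds alone could probably be extracted from \cite{BY2,CC}; the main novelty is the matching upper bound. Long parabolic orbits were accelerated by Braverman \cite{Br}. Renormalization was combined with hyperbolic expansion to draw the Feigenbaum Julia set in \cite{DY1}. We use the renormalization of Inou and Shishikura \cite{IS}, and read the Brjuno sum off its tower as Cheraghi does in \cite{Ch}.

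The results are stated in \S\ref{s:main}, and the argument is sketched in \S\ref{s:outline}. In \S\S\ref{s:fatou}--\ref{s:tower} we study the renormalization tower, and in \S\ref{s:num} we compute it. The algorithm occupies \S\ref{s:alg}. The Main Theorem is proved in \S\ref{s:proof}.

\section{Introduction}

\subsection{Complexity of real sets}
A \emph{pixel function} of a compact set $S\subset\CC$ takes a dyadic point $z$ and a resolution $n\in\NN$. It returns $1$ if $\dist(z,S)<2^{-n}$, returns $0$ if $\dist(z,S)>2\cdot2^{-n}$, and returns either value otherwise. An algorithm computes $S$ in time $t(n)$ if it evaluates a pixel function in at most $t(n)$ steps at all resolutions up to $n$. An algorithm for a Julia set may query an oracle for the parameter; $p$ digits cost $p$ steps.

Let $A\subset\NN=\{1,2,\dots\}$. We call $S$ and $A$ \emph{poly-time equivalent} if both of the following hold:
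\begin{itemize}
\item $S$ is computable in polynomial time with an oracle for $A$, queried in unary;
\item ``$j\in A$'' is decidable in time polynomial in $j$, with any pixel function of $S$ as an oracle.
\end{itemize}

\subsection{Statement of the Main Theorem}\label{s:main}
Let $J_\theta$ and $K_\theta$ be the Julia set and the filled Julia set of $P_\theta(z)=e^{2\pi i\theta}z+z^2$. For an irrational $\theta\in(0,1)$ put
$$\al_0=\theta,\qquad a_k=\lfloor1/\al_k\rfloor,\qquad \al_{k+1}=1/\al_k-a_k,\qquad \be_k=\al_0\cdots\al_k,$$
with $\be_{-1}=1$. Let $q_{-1}=0$, $q_0=1$, $q_{k+1}=a_kq_k+q_{k-1}$. Yoccoz's Brjuno function is
$$B(\theta)=\sum_{k\ge0}\be_{k-1}\log\frac1{\al_k}=\log\frac1{\al_0}+\al_0B(\al_1).$$
The origin is a Siegel point of $P_\theta$ if $B(\theta)<\infty$, and a Cremer point otherwise \cite{Yo}.

\begin{main}
For every computably enumerable set $A\subset\NN$ there is a Siegel parameter $\theta$ such that:
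\begin{itemize}
\item $\theta$ and $K_\theta$ are computable in polynomial time;
\item $J_\theta$ is poly-time equivalent to $A$.
\end{itemize}
\end{main}

Taking the Halting Problem for $A$ gives, unconditionally, a non-computable Julia set with a poly-time parameter. Decidable sets give the following; its second part strengthens the main theorem of \cite{BBY}.

\begin{cor}\label{c:tight}
{\rm(a)} For every nondecreasing time-constructible $T(n)\ge n$ there is a poly-time Siegel parameter $\theta$ such that $J_\theta$ is computable in time $T(n^{O(1)})^{O(1)}$, while every algorithm for $J_\theta$ needs more than $T(n)$ steps for all large $n$.

{\rm(b)} For every computable increasing $h$ there is a poly-time Siegel parameter $\theta$ such that $J_\theta$ is computable, while every oracle machine which outputs $2^{-m}$-approximations of $J_\theta$ in the Hausdorff metric needs more than $h(m)$ steps for all large $m$.
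\end{cor}

We say that $\theta$ is of \emph{high type} if $a_k\ge N$ for all $k$, where $N$ is a large absolute constant. The upper bounds come from the next theorem. Its oracles take $k$ and $p$ in unary and answer with precision $2^{-p}$.

\begin{thm}\label{t:alg}
Let $\theta$ be of high type.

{\rm(a)} $K_\theta$ is computable in polynomial time with an oracle for the numbers $\al_k$.

{\rm(b)} $J_\theta$ is computable in polynomial time with an oracle for the numbers
$$\min\{2^p,\log(1/\al_k)\}\quad\text{and}\quad\min\{2^p,\log B(\al_k)\}.$$
\end{thm}

\begin{cor}\label{c:easy}
There are Cremer Julia sets computable in polynomial time. If $\theta$ is of high type and $\sup a_k<\infty$, then $J_\theta$ is computable in polynomial time with an oracle for $\theta$.
\end{cor}

By Theorem \ref{t:alg}, every Julia set of high type is computable in polynomial time with polynomial advice. So none of them is NP-hard, unless the polynomial hierarchy collapses \cite{KL}. This explains the unary encoding in the Main Theorem. We do not prove Theorem \ref{t:alg} outside high type (the golden mean is not covered), nor an analogue of the Main Theorem for Cremer points.

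\subsection{Near-parabolic renormalization}
Write $D(z,r)$ for the open disk. Let $\mathsf P(z)=z(1+z)^2$ and
$$V=\kappa(D(0,1)),\qquad \kappa(t)=\frac{-4\xi}{(1+\xi)^2},\qquad \xi=\frac{1.14}{t}-0.18+0.1\,t.$$
The map $\kappa$ is univalent near the closed unit disk. The Inou--Shishikura class consists of the maps $h=\mathsf P\circ\varphi^{-1}$, where $\varphi$ is univalent on $V$ with a quasiconformal extension, $\varphi(0)=0$ and $\varphi'(0)=1$. Let $\cI_\al$ be the set of maps $g(z)=h(e^{2\pi i\al}z)$, where $h$ is in this class or $h(z)=z+\frac{27}{16}z^2$. Each has one critical point, with critical value $\cv=-4/27$. Put
$$\Exp\zeta=-\tfrac4{27}\,\overline{e^{2\pi i\zeta}},\qquad \hgt(\Exp\zeta)=\Im\zeta.$$
We call $\hgt z$ the \emph{height} of $z$.

The following is \cite[Main Theorems 1 and 3]{IS}, with the complements in \cite[Propositions 12, 13]{BC}, \cite[\S\S2--3]{Ch} and \cite[\S1]{AC}.

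\begin{thm}\label{t:IS}
There are $k_*\in\NN$ and $\eta>0$ such that the following holds for all small $\al>0$ and all $g\in\cI_\al$.

{\rm(a)} The map $g$ has a fixed point $\sigma$ with $|\sigma|\asymp\al$. There is a univalent map $\chi$ from the strip $\{0<\Re\zeta<1/\al-k_*\}$ into $\operatorname{Dom}g\setminus\{0,\sigma\}$ with $\chi(1)=\cv$ and $g(\chi(\zeta))=\chi(\zeta+1)$. It tends to $0$ as $\Im\zeta\to+\infty$ and to $\sigma$ as $\Im\zeta\to-\infty$. The oscillation of $\arg\chi$ is at most $2\pi k_*$.

{\rm(b)} There are $1\le k_g\le k_*$ and a subset $S\subset\{\Re\zeta>1/2\}$ of the strip such that $\chi^{-1}\circ g^{k_g}\circ\chi$ maps $S$ onto $\{1/2\le\Re\zeta\le3/2,\ \Im\zeta>-2\}$. This map projects by $\Exp$ to a map with a restriction $\cR g(z)=\mathsf P\circ\psi^{-1}(e^{2\pi i/\al}z)$ in $\cI_{1/\al}$.

{\rm(c)} The map $\psi\circ\kappa$ extends univalently to $D(0,1+4\eta)$. For fixed $\al$, the map $\overline{\psi(\bar z)}$ depends holomorphically on $\varphi$.

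{\rm(d)} If $\al$ is of high type, the orbit $O(g)=\{g^i(\cv):i\ge0\}$ stays in $\operatorname{Dom}g$.
\end{thm}

We take $\eta$ so small that on $\kappa(D(0,1+4\eta))$ the only zero of $\mathsf P$ is $0$ and the only critical point is $-1/3$. We also use Yoccoz's theorem \cite{Yo}: a map $e^{2\pi i\al}z+\cdots$ which is univalent on a fixed disk has a Siegel disk containing $D(0,ce^{-B(\al)})$, with a uniform $c>0$.

\subsection{Outline of the construction}\label{s:outline}
To estimate $\dist(z,J_\theta)$ one iterates a disk of radius $2^{-n}$ around $z$ until it becomes large or escapes. The number of iterates can be enormous. We follow the disk up and down the renormalization tower instead, where one move replaces many iterates. Two expanding metrics show that polynomially many moves suffice. At the end one has to decide whether the disk lies in the Siegel disk, and this is the only place where the Brjuno function is needed.

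Conversely, a binary search at a suitable level of the tower recovers $B(\theta)$ from $J_\theta$. It remains to find a number with easily computed entries $a_k$ whose Brjuno sum encodes $A$.

\medskip\noindent{\bf Constants.} In \S\S\ref{s:fatou}--\ref{s:tower} the constants $c$, $C$ and those implied by $\lesssim,\asymp,O(\cdot)$ are absolute. A large integer $L$ is chosen after all absolute constants, and $N$ is chosen after $L$.

\section{Estimating Fatou Coordinates}\label{s:fatou}

This section gives a uniform version of classical estimates; compare \cite{Sh}. Let $g\in\cI_\al$. On a fixed disk around $0$ we have $g(z)=z+z(z-\sigma)u(z)$ with $|u|\asymp1$. Put
$$z=\tau(s)=\frac{\sigma}{1-e^{-2\pi i\al s}},\qquad d(s)=\dist(s,\al^{-1}\ZZ),\qquad \gamma=\frac1{\log g'(0)}+\frac1{\log g'(\sigma)}.$$
Then
\begin{equation}\label{e:tau}
|z|+|z-\sigma|\asymp\al+1/d(s),\qquad|\tau'(s)|\asymp|z||z-\sigma|\lesssim d(s)^{-2}.
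\end{equation}
Where $d(s)$ is large, $g$ lifts to $\tilde g(s)=s+1+O(|z|)$.

\begin{lem}\label{l:gamma}
We have $|\gamma|\lesssim1$ and $\Re\gamma>1/5$.
\end{lem}
\begin{proof}
If $h=z+h_2z^2+h_3z^3+\cdots$, the holomorphic index formula gives $\gamma=1-h_3/h_2^2+O(\al)$. For the quadratic map the main term is $1$. If $\varphi=z+\varphi_2z^2+\varphi_3z^3+\cdots$, it is $(3+\varphi_3-\varphi_2^2)/(2-\varphi_2)^2$. The function
$$\frac{-4}{\varphi(\kappa(t))}=\frac{1.14}t+(1.82+4\varphi_2)+\Big(0.1+\frac{1+16(\varphi_2^2-\varphi_3)}{1.14}\Big)t+\cdots$$
is univalent in the unit disk and omits $0$. By the area theorem its constant term has modulus at most $2.28$, and the next coefficient at most $1.14$. Hence $2-\varphi_2\in\overline{D(2.455,0.57)}$ and $|\varphi_3-\varphi_2^2|<0.16$. So the main term has modulus greater than $0.3$ and argument less than $0.53$ in absolute value.
\end{proof}

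\begin{lem}\label{l:per}
Let $\Gamma$ be a nearly vertical curve of height $2H$. Let $v$ be holomorphic on the closed region between $\Gamma$ and $\Gamma+1$, and let $\zeta_0$ be the center of this region. Then
$$|v'(\zeta_0)|\lesssim\int_\Gamma e^{-2\pi|\Im(\zeta-\zeta_0)|}\,|v(\zeta+1)-v(\zeta)|\,|d\zeta|+e^{-H}\sup|v-v(\zeta_0)|.$$
\end{lem}
\begin{proof}
Integrate $(v(\zeta)-v(\zeta_0))\pi^2/\sin^2\pi(\zeta-\zeta_0)$ over the boundary of the region.
\end{proof}

For large constants $R\ll L_0$ define
$$\cQ=\{R-\tfrac12|\Im s|<\Re s<1/\al-R+\tfrac12|\Im s|\},\qquad\Sigma=\{L_0<\Re\zeta<1/\al-L_0\}.$$
On $\cQ$ we use the branch of $\log(z-\sigma)$ which is principal at $s=2R$. Since $z-\sigma=\sigma/(e^{2\pi i\al s}-1)$, its imaginary part is bounded where $\Im s\ge0$ or $0\le\Re s\le1/\al$.

\begin{lem}\label{l:fatou}
There is a univalent function $\Phi$ on $\cQ$ such that $\Phi\circ\tilde g=\Phi+1$, $|\Phi'-1|<1/10$, and $\chi=\tau\circ\Phi^{-1}$ on $\Sigma$. The difference
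$$\Phi(s)-s-\gamma\log(z-\sigma)$$
is uniformly bounded, and has limits as $\Im s\to\pm\infty$.
\end{lem}
\begin{proof}
As $\chi$ is univalent and omits $0$ and $\sigma$, both $|\chi'/\chi|$ and $|\chi'/(\chi-\sigma)|$ are at most $4/t$ at distance $t$ from the edges of its strip. Hence $|g(z)/z-1|\lesssim1/L_0$ on $\chi(\Sigma)$. This set is connected and accumulates at $0$, while $|g(z)/z-1|\asymp|z|$ for $\al\ll|z|\ll1$. So $\chi(\Sigma)\subset D(0,C/L_0)$.

The same bounds show that $|\chi(L_0+1)|$ is bounded below, and that a lift $\tilde\chi$ of $\chi$ by $\tau$ satisfies $\tilde\chi(\zeta+1)=\tilde g(\tilde\chi(\zeta))$. Choose the lift with $\tilde\chi(L_0+1)=O(1)$. By the Koebe Theorem $\tilde\chi'$ is close to $1$. So $\tilde\chi(\Sigma)$ is swept out by nearly vertical curves, passes between the poles $0$ and $1/\al$, and lies in $\cQ$. Orbits of $\tilde g$ are nearly horizontal, so each orbit in $\cQ$ meets $\tilde\chi(\Sigma)$ in forward or backward time. The functional equation therefore extends $\Phi=\tilde\chi^{-1}$ univalently to $\cQ$. Doing this on a somewhat larger region and applying Koebe again gives the bound on $\Phi'$.

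Let $w=s+\gamma\log(z-\sigma)$. Then $w\circ\tilde g-w-1$ is a bounded holomorphic function of $z$ on a fixed disk. By the choice of $\gamma$ it vanishes at $0$ and at $\sigma$, so it is $O(|z||z-\sigma|)$. Apply Lemma \ref{l:per} to $v=w\circ\Phi^{-1}-\mathrm{id}$ on vertical lines of $\Sigma$, with $H\to\infty$. Since $\log|z(z-\sigma)|$ has small gradient in $s$, we get $|\Phi'-w'|\lesssim|z||z-\sigma|\lesssim d(s)^{-2}$ on $\tilde\chi(\Sigma)$. Integrate this along the middle line and along horizontal lines, and sum the bound for $w\circ\tilde g-w-1$ along orbits in the rest of $\cQ$. This proves the last claim.
\end{proof}

We record the consequences we need. Below, $r$ is a small absolute constant, to be fixed in Lemma \ref{l:dist}.

\smallskip\noindent{\bf (F1)} On $\Sigma$ we have $|\chi'|\asymp|\chi||\chi-\sigma|$ and $|\chi|\lesssim\al+1/\dist(\zeta,\partial\Sigma)$. If $|\Re\zeta-1/(2\al)|\le1$ and $\Im\zeta\ge0$, then
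$$\hgt\chi(\zeta)=\al\Im\zeta+\tfrac1{2\pi}\log(1/\al)+O(1).$$

\smallskip\noindent{\bf (F2)} Each $z\in D(0,r)\setminus\{0,\sigma\}$ has a lift $s\in\cQ$ with $0\le\Re s\le1/\al$. For this lift $\Im\Phi(s)=y(z)+O(1)$, where
$$y(z)=\frac1{2\pi\al}\log\Big|\frac{z-\sigma}z\Big|+\Im\gamma\cdot\log|z-\sigma|.$$
If $|z-\sigma|\le|z|/10$, then $y(z)<0$.

\smallskip\noindent{\bf (F3)} The horn maps $\Phi(s)\mapsto\Phi(s-1/\al)$ commute with the unit translation, so they extend to half-planes $\pm\Im\zeta>Y_0$. In the lower one, passing from $s$ to $s-1/\al$ adds $2\pi i$ to $\log(z-\sigma)$; in the upper one it adds nothing. So the horn maps are
$$E^+(\zeta)=\zeta-1/\al+O(e^{-2\pi|\Im\zeta|}),\qquad E^-(\zeta)=\zeta-1/\al+2\pi i\gamma+O(e^{-2\pi|\Im\zeta|}).$$
We call $E^-$, taken modulo $\ZZ$, a \emph{turn}. It describes an orbit of $g$ going once around $\sigma$. By Lemma \ref{l:gamma}, for $Y_0$ large a turn raises the height by an amount between $1$ and $C$. Any composition of turns performed below the height $-Y_0$ has derivative $\asymp1$.

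\smallskip\noindent{\bf (F4)} By (F3), each $z\in D(0,r)\setminus\{0,\sigma\}$ also has a lift in $\cQ$ with $-C\le\Re\Phi\le1/\al+C$. Consequently its orbit either leaves $D(0,r)$ or enters
$$\cG=\chi(\{L<\Re\zeta<1/\al-4L\})$$
within $O(L)$ steps.

\begin{lem}\label{l:pass}
Let $\al$ be of high type. The orbit $O(g)$ consists of consecutive passes $\chi(\zeta_j),\chi(\zeta_j+1),\dots$, where $1/2\le\Re\zeta_j\le3/2$ and $\Exp\zeta_j=(\cR g)^j(\cv)$. Each pass crosses $\Sigma$. Consecutive passes are separated by at most $k_*$ points, none of them in $\chi(\Sigma)$. In particular, for $\zeta\in\Sigma$,
$$\chi(\zeta)\in O(g)\iff\Exp\zeta\in O(\cR g).$$
\end{lem}
\begin{proof}
If $1/2<\Re\zeta<1/\al-2k_*$ and $1\le i\le k_*$, then $g^i(\chi(\zeta))=\chi(\zeta+i)$, and $\Re(\zeta+i)>3/2$. So $S$ lies in $\{\Re\zeta\ge1/\al-2k_*\}$, and the iterates of $\chi(S)$ of order less than $k_g$ avoid $\chi(\Sigma)$. By Theorem \ref{t:IS}(d) for $\cR g$, each $\zeta_j$ has an integer translate in $S$. The pass runs up to this translate, and $g^{k_g}$ starts the next one.
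\end{proof}

\section{Locating the Julia Set in the Tower}\label{s:tower}

Fix $\theta$ of high type. Let $f=f_0\in\cI_\theta$ be the quadratic map, and write $J$, $K$ for its Julia and filled Julia sets. They differ from $J_\theta$, $K_\theta$ by the factor $\frac{27}{16}e^{4\pi i\theta}$. Let $f_{k+1}=\cR f_k\in\cI_{\al_{k+1}}$, with the associated objects $\chi_k,\sigma_k,\Phi_k,y_k,\cG_k$. Let $\cP_k$ be the closure of $O(f_k)$, and put $\cP=\cP_0$. The critical point of $f$ lies in $J$, so $\cP\subset J$.

For $k\ge1$ we extend $f_k$ by Theorem \ref{t:IS}(c). Let $U_k\Subset U_k'$ be the domains of $f_k$ which correspond to $D(0,1+\eta)$ and $D(0,1+2\eta)$. They are uniformly bounded, $\cP_k$ stays a definite distance inside $U_k$, and $|f_k(z)|\asymp|z|$ on $U_k'$. Increase $Y_0$ so that the heights in $U_k'$ exceed $1-Y_0$.

Near the right end of the strip of $f_{k-1}$ we place the \emph{window}
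$$W_k=\{|\Re\zeta-x_k|<L\},\qquad x_k=a_{k-1}-2L.$$
A \emph{representative} of $z\ne0$ at level $k$ is a point $\zeta$ with $\Exp\zeta=z$ and $|\Re\zeta-x_k|\le k_*+1$. By Theorem \ref{t:IS}(a) there is a branch $\ell_k$ of $\Exp^{-1}\circ\chi_k$ on $W_{k+1}$ whose values are representatives (for $k=0$ take any branch). Define charts
$$\Psi_0=\Exp,\qquad\Psi_{k+1}=\Psi_k\circ\ell_k:W_{k+1}\to\CC.$$
For $k\ge1$ the chart $\Psi_k$ is injective, conformal or anticonformal, and uniformly bounded. The next lemma is trivial for $k=0$, where every lift counts as a representative.

\begin{lem}\label{l:time}
We have $\Psi_k(\zeta+1)=f^{q_{k-1}}(\Psi_k(\zeta))$ for $\zeta,\zeta+1\in W_k$. If $\zeta$ and $\zeta'$ represent $z\in U_k'$ and $f_k(z)$, then $\Psi_k(\zeta')=f^m(\Psi_k(\zeta))$ with $m=q_k+O(q_{k-1})$.
\end{lem}
\begin{proof}
Let $T\zeta=\zeta+1$, and let $F_k$ be the lift of $f_k$ with $F_k\zeta-\zeta\to-\al_k$ as $\Im\zeta\to+\infty$. First let $\Im\zeta$ be large. By Lemma \ref{l:fatou}, $\ell_k(\zeta+t)-\ell_k(\zeta)\to-\al_kt$ for real $t$, so $\ell_kT=F_k\ell_k$. By the definition of $\cR$, we have $\ell_kF_{k+1}=T^iF_k^j\ell_k$ for some integers $i,j$. Comparing asymptotics gives $i-j\al_k=\al_k\al_{k+1}=1-a_k\al_k$. As $\al_k$ is irrational, $i=1$ and $j=a_k$.

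By induction, $\Psi_kT=f^{q_{k-1}}\Psi_k$ and $\Psi_kF_k=f^{q_k}\Psi_k$ near the upper end. Since $f$ is invertible near $0$, also $\Psi_kT^jF_k=f^{q_k+jq_{k-1}}\Psi_k$ there, for bounded $j$ of either sign. By the Koebe Theorem each point of $U_k'$ is joined to $0$ by a path on which $\arg z$ and $\arg f_k(z)$ have bounded oscillation. The identities continue analytically along the lift of this path, which stays in $W_k$.
\end{proof}

So a step of $f_k$ costs $(1+O(1/N))q_k$ iterates of $f$. Between representatives at level $k$, a turn of $f_{k-1}$ consists of $a_{k-1}+O(1)$ steps of $f_{k-1}$, and so costs at most $2q_k$ iterates.

Put $J_0=J$ and $J_k=\Exp(\Psi_k^{-1}(J))$. By Lemma \ref{l:time}, membership in $J_k$ is unchanged by steps of $f_k$ and by turns of $f_{k-1}$. Moreover, for $s\in\cQ$,
\begin{equation}\label{e:Jk}
\tau(s)\in J_k\iff\Exp\Phi_k(s)\in J_{k+1}.
\end{equation}

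\begin{lem}\label{l:pc}
Let $k\ge1$ and $\zeta\in W_k$. Then $\Psi_k(\zeta)\in O(f)$ if and only if $\Exp\zeta\in O(f_k)$. If $\Exp\zeta=f_k^i(\cv)$, then $\Psi_k(\zeta)=f^m(\cv)$ with $m=(1+O(L/N))(i+1)q_k$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{l:pass} by induction. The representative $x_k$ of $\cv$ is reached from $\cv$ at level $k-1$ by $x_k-1$ steps of $f_{k-1}$. By induction the starting point has index at most $2q_{k-1}$. This proves the second claim for $\zeta=x_k$, and Lemma \ref{l:time} gives the rest.
\end{proof}

\begin{lem}\label{l:pre}
There is an absolute $M$ such that for each $k\ge1$ there is $\zeta_*\in W_k$ with $|\zeta_*-x_k|\le M$, $\Im\zeta_*<-Y_0$ and $f^m(\Psi_k(\zeta_*))\in\cP$ for some $m\le Mq_k$.
\end{lem}
\begin{proof}
Let $\zeta_0=x_k-iY$ with $Y\gg Y_0$. At most $Y$ turns take $\zeta_0$ to a representative $\zeta_1$ of height in $[-Y_0-C,-Y_0]$. They cost $m\le2Yq_k$ iterates and have derivative $\asymp1$. The points $\Psi_k(x_k)$ and $\Psi_k(x_k+1)$ belong to $\cP$. So, by the Koebe Theorem, the hyperbolic metric of $\CC\setminus\cP$ has density at least $c$ at $\zeta_1$ in the chart $\Psi_k$, with $c$ independent of $Y$. If $f^m\circ\Psi_k$ omitted $\cP$ on $D(\zeta_0,Y/2)$, the Schwarz Lemma would give $c\lesssim1/Y$. This fails for a large absolute $Y$.
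\end{proof}

Put $b_k=B(\al_k)/2\pi\in(0,\infty]$.

\begin{lem}\label{l:height}
There is an absolute $C_1$ with the following properties. If $\Im\zeta>b_k+C_1$, then $\Psi_k(\zeta)$ is in the interior of $K$. Every real number in $[0,b_k]$ is within $C_1$ of the height of a point of $J_k$. For $k\ge1$ the same holds for every negative number.
\end{lem}
\begin{proof}
By Yoccoz's theorem, points of height greater than $b_k+C_1$ lie in the Siegel disk of $f_k$. By Lemma \ref{l:time} their images in the chart have bounded orbits under $f$. This gives the first claim.

The heights of the first pass of $O(f_k)$ are $C$-dense in $[0,\frac1{2\pi}\log(1/\al_k)]$. If $t\ge0$ is a height of $O(f_{k+1})$, then by (F1) and Lemma \ref{l:pass} the orbit $O(f_k)$ has a point of height $\al_kt+\frac1{2\pi}\log(1/\al_k)+O(1)$. Errors are multiplied by $\al_k\le1/2$ at each level. So by induction the heights of $O(f_k)\subset J_k$ are $C_1$-dense between $0$ and any partial sum of the series $b_k$. Finally, $\Exp\zeta_*\in J_k$, and its preimages under turns take care of the negative heights.
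\end{proof}

\begin{lem}\label{l:dist}
Let $z\in D(0,r)\setminus\{0,\sigma_k\}$, with $r$ small enough. Put $\mu=|z-\sigma_k|$ and $t=y_k(z)-b_{k+1}\in[-\infty,\infty)$.

{\rm(a)} If $\mu t\le c$, then $\dist(z,J_k)\lesssim|z|\,\mu\max\{1,t\}$.

{\rm(b)} If $t\ge C$, then $\dist(z,J_k)\gtrsim|z|\min\{1,\mu t\}$, and $z$ corresponds to a point of $K$.
\end{lem}
\begin{proof}
Take the lift $s$ of (F2). By Lemma \ref{l:height}, the distance from $\Phi_k(s)$ to $\Exp^{-1}J_{k+1}$ is $O(1)$ if $t\le C$, and is $\asymp t$ if $t\ge C$. If $r$ is small, any disk of bounded radius about $s$ that we need lies in $\cQ$, and $|(\log\tau)'|\asymp\mu$ on it. If $t\ge C$, then $|z|\lesssim\mu$ by (F2). In that case \eqref{e:tau} shows that $D(s,c/\mu)\subset\cQ$, and that $\log\tau$ is univalent there with derivative $\asymp\mu$. Now apply \eqref{e:Jk} and $|\Phi_k'-1|<1/10$.
\end{proof}

\section{Computing the Renormalizations}\label{s:num}

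We use standard facts about a poly-time holomorphic function which is bounded on a neighborhood of definite relative size. Its Taylor coefficients, its integrals and, if it is univalent, its inverse are uniformly poly-time. A function bounded on a disk can also be evaluated in polynomial time on a smaller concentric disk from its Taylor coefficients. See \cite{Ko,KMRZ}.

\begin{lem}\label{l:num}
With an oracle for the numbers $\al_j$, the following can be computed with precision $2^{-p}$ in time polynomial in $k$ and $p$:
\begin{itemize}
\item $f_k$ on $U_k'$, and $\sigma_k/\al_k$;
\item $\Phi_k(s)$ and $\Phi_k(s+1/\al_k)-1/\al_k$ for $|s|\le2^p$, if the argument of $\Phi_k$ lies in $\cQ$ within distance $p$ of the strip $0\le\Re s\le1/\al_k$;
\item the result of at most $2^p$ turns performed below the height $-Y_0$.
\end{itemize}
The same holds for the derivatives and local inverses of these maps.
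\end{lem}
\begin{proof}
First assume that $g\in\cI_\al$ can be evaluated in polynomial time. The quantities $\sigma/\al$, $\gamma$, $\tau$ and $\tilde g$ are analytic at $\al=0$, so it is enough to know $\al$ with absolute precision.

{\bf Step 1: the derivative of $\Phi$.} Let $R+40\le\Re s_0\le1/\al-R-40$. Let $\Pi$ be the rectangle centered at $s_0$ of width $40$ and height $Cp$, and let $\Pi'$ be the concentric rectangle of half the size. Among polynomials $\Lambda$ in $s-s_0$ of a suitable degree $p^{O(1)}$, minimize
$$\iint_{\Pi'}|\Lambda\circ\tilde g-\Lambda-1|^2+2^{-2p}\iint_\Pi|\Lambda|^2.$$
This is a linear system of polynomial size whose matrix has least eigenvalue at least $2^{-p^{O(1)}}$, so it is solved in polynomial time. The function $\Phi-\Phi(s_0)$ is $O(p)$ on the $10$-neighborhood of $\Pi$. By the Bernstein--Walsh theorem it is $2^{-p}$-close on $\Pi$ to a polynomial of degree $p^{O(1)}$. So the minimum is at most $2^{-2p}p^{O(1)}$. On slightly smaller rectangles the minimizer therefore satisfies $|\Lambda|\le p^{O(1)}$ and $|\Lambda\circ\tilde g-\Lambda-1|\le2^{-p}p^{O(1)}$. Lemma \ref{l:per} for $\Lambda\circ\Phi^{-1}-\mathrm{id}$ gives $|\Lambda'(s_0)-\Phi'(s_0)|\le2^{-p}p^{O(1)}$.

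{\bf Step 2: $\Phi$ itself.} For a fixed large $j$, the value of $\Phi$ at the lift of $g^j(\cv)$ is $j+1$. Any point of the strip of Step 1 with $|s|\le2^p$ is joined to this lift by $O(p)$ segments in the strip, each shorter than half of its distance to $\partial\cQ$. Integrate $\Phi'$ along them. The other points are brought into the strip by $O(p)$ forward or backward iterates of $\tilde g$. The function $\Phi(s+1/\al)-1/\al$ is treated in the same way. Its additive constant is found from (F3), which says that it differs from $\Phi(s)$ by $O(2^{-p})$ at $s=iCp$.

{\bf Step 3: horn maps.} We can now evaluate $E^\pm+1/\al$, and the oracle gives $1/\al$ modulo $1$. Let $\nu=2\pi i\gamma-1/\al$. The limit $\lim_j\big((E^-)^{-j}(\zeta)+j\nu\big)$ converges geometrically and conjugates a turn to the translation by $\nu$. It is computed by $O(p)$ backward turns, and is $2^{-p}$-close to $\zeta$ below the height $-Cp$. This handles any number of turns. The map $E^++1/\al$ projects to the germ of $\mathsf P\circ\psi^{-1}$ at $0$. From it we obtain the Taylor coefficients of $\psi\circ\kappa$, and hence this function on $D(0,1+3\eta)$.

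{\bf Step 4: errors along the tower.} Step 3 may lose precision polynomially, so we apply it only to exactly known maps. Write $\phi_k=\varphi\circ\kappa$ for the function defining $f_k$, $k\ge1$, and use the supremum norm on $D(0,1+3\eta)$. Suppose that a polynomial $\tilde\phi$ with the same $1$-jet at $0$ satisfies $\|\tilde\phi-\phi_k\|\le\ve$. For $|t|<c/\ve$ the function $\phi_k+t(\tilde\phi-\phi_k)$ is univalent on $D(0,1+2\eta)$, so it defines a map in $\cI_{\al_k}$. By Theorem \ref{t:IS}(c) and the Koebe Theorem, the functions defining the renormalizations of these maps are uniformly bounded and antiholomorphic in $t$. By the Schwarz Lemma, those at $t=0$ and $t=1$ differ by at most $C\ve$.

Apply Steps 1--3 to the map defined by $\tilde\phi$, and round the result to a polynomial of degree $O(\log(1/\ve))$. It approximates $\phi_{k+1}$ within $C'\ve$. Starting from $f_0$ with $\ve=2^{-p-Ck}$, we compute $f_k$ in polynomial time. Steps 1--3 now apply to $f_k$ itself.
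\end{proof}

\section{Drawing Julia Sets of High Type}\label{s:alg}

In this section we prove Theorem \ref{t:alg}. Constants may now depend on $L$ and $\theta$, unless they are called absolute.

\subsection{Inner and outer points}
For $k\ge1$ let
$$X_k=\{z:\ f_k^i(z)\in U_k\text{ for }0\le i\le j_0,\ \ |z\,f_k^{j_0}(z)|<\rho\}.$$
Define $X_k'$ in the same way, with $U_k'$ and $2\rho$.

\begin{lem}\label{l:X}
There are absolute $\rho$, $j_0$, $\ve$ such that for all $k\ge1$:

{\rm(a)} $X_k\supset D(0,\ve)$, and every $z\notin X_k$ is joined to $\infty$ by a path at distance at least $\ve$ from $\cP_k\cup\{0\}$;

{\rm(b)} an orbit of $f_k$ which stays in $X_k'\setminus\{0,\sigma_k\}$ enters $\cG_k$ within $O(L)$ steps.
\end{lem}
\begin{proof}
Take $\rho\ll r^2$. By (F1), a point of $O(f_k)$ of modulus greater than $c\rho$ is within $O(1/\rho)$ steps of the end or the beginning of a pass. So, for a suitable $j_0$, either $z$ or $f_k^{j_0}(z)$ has modulus at most $c\rho$, for every $z\in\cP_k$. By equicontinuity $X_k$ contains the closed $\ve$-neighborhood of $\cP_k\cup\{0\}$. Since $U_k$ is simply connected, the Maximum Principle shows that $X_k$ also contains the bounded complementary components of this neighborhood. This proves (a).

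By (F4), an orbit which avoids $\cG_k$ has a point with $|z|\ge r$ within $O(L)$ steps. After $j_0$ more steps it is in $D(0,2\rho/r)$. When it last entered $D(0,r)$ it had $|z|\gtrsim r$, so its lift had $d(s)\lesssim1/r$. Now $d(s)\gtrsim r/\rho\gg1/r$. The lift moves to the right, so it is receding from a pole. It then continues inside $D(0,r)$ until the orbit enters $\cG_k$.
\end{proof}

At level $0$ we use compactness. Let $\Omega$ be the unbounded component of $\CC\setminus\cP$. We claim that every point of $\CC\setminus\Omega$ eventually enters the union of $\cG_0$ and an arbitrarily small fixed disk about $0$. For points of $\cP$ this follows from Lemma \ref{l:pass}. A bounded component of $\CC\setminus\cP$ lies in the Fatou set, so its points eventually enter the Siegel disk. There each nonzero orbit is dense in a curve around $0$, and this curve crosses $\cG_0$. By compactness and (F4), there is a neighborhood $X_0$ of $\CC\setminus\Omega$ such that every orbit starting in $X_0$ enters $\cG_0\cup\{0\}$ in bounded time.

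\subsection{The algorithm}
Given $z_0$ and $n$, put $\mathsf d=2^n\dist(z_0,J)$. It suffices to produce one of two correct answers: \emph{near}, meaning $\mathsf d\lesssim1$, or \emph{far}, meaning $\mathsf d\gtrsim1$. A pixel function is then obtained by asking about a bounded grid of points at a resolution $n+O(1)$. We may assume $2^{-n}\le|z_0|\le10$.

A \emph{state} is a triple $(k,z,\de)$, starting with $(0,z_0,2^{-n}/(2\pi|z_0|))$. In the analysis it comes with a representative $\zeta$ of $z$ and a \emph{time} $m$ such that
$$\Psi_k(\zeta)=f^m(z_0),\qquad\de=2^{-n}|(f^m)'(z_0)|/|\Psi_k'(\zeta)|.$$
The algorithm never computes $m$. A move $z\mapsto\omega(z)$ multiplies $\de$ by $|z\omega'(z)/\omega(z)|$.

All tests are made approximately, with a slack of a factor $2$, or of $1$ for heights. Let $\de_*$ be a small constant, and let $z'$ be the nonzero preimage of $0$ under $f$. The algorithm stops at the first of these rules that applies.
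\begin{itemize}
\item[(S1)] $k=0$ and $|z|>10$: answer far.
\item[(S2)] $\de\ge\de_*$: answer near if $\hgt z\le b_k+C_1+2$, and far otherwise.
\item[(S3)] $z$ is within $\de|z|$ of the critical point of $f_k$, or of $f_k^i(\cv)$ with $i\le10$: answer near.
\item[(S4)] $k=0$ and $|z-z'|\le\de$: answer near if $B(\theta)=\infty$, and far otherwise.
\item[(S5)] $|z|<r/2$ and $\mu=|z-\sigma_k|\le\de$: answer near if $z=\sigma_k$ or $\mu\,(y_k(z)-b_{k+1})\le C\de$, and far otherwise.
\end{itemize}
If none applies, it makes the first available move below. Here $Y_1=Y_0+C$, with $C$ a large absolute constant.

\smallskip\noindent{\bf Down.} Pass from $z=\chi_k(\xi)$ to the point $\Exp\xi$ at level $k+1$. This move is compulsory for $z\in\cG_k$, and is allowed only if $L/2<\Re\xi<1/\al_k-3L$.

\noindent{\bf Iterate.} Replace $z$ by $f_k(z)$. This is compulsory if $k=0$ or $z\in X_k$, and for $k\ge1$ is allowed only if $z\in X_k'$.

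\noindent{\bf Turn.} If $\hgt z<-Y_1$, make enough turns at once to bring the height into $[-Y_1+1,-Y_0]$.

\noindent{\bf Up.} Pass to the point $\chi_{k-1}(\zeta)$ at level $k-1$.

\smallskip
By Lemma \ref{l:time} each move preserves the meaning of a state, and time never decreases. An Up move takes no time. A Down move carries $\xi$ to a representative by between $L/2$ and $1/\al_k$ steps of $f_k$.

A Down move multiplies $\de$ by a factor $\asymp1/|z-\sigma_k|$, with absolute constants. Turn and Up multiply it by $\asymp1$. Iterate multiplies it by a factor comparable to the distance from $z$ to the critical point, divided by $|z-z'|$ if $k=0$. In view of (S2)--(S5),
\begin{equation}\label{e:step}
\de\lesssim1\text{ at every state, and one move replaces $\de$ by at least }c\de^2.
\end{equation}

\begin{lem}
The answer of the algorithm is correct.
\end{lem}
\begin{proof}
The map $f$ is a local isometry for the hyperbolic metric of $\CC\setminus J$. As $J$ is connected, the density of this metric is $\asymp1/\dist(\cdot,J)$ on bounded sets. Hence
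$$\mathsf d\asymp\frac{\dist(\Psi_k(\zeta),J)}{\de\,|\Psi_k'(\zeta)|}.$$
This justifies (S1) and (S4). Let $\varrho=\dist(\zeta,\Exp^{-1}J_k)$. By the Koebe Theorem, $\mathsf d\gtrsim\min\{1,\varrho\}/\de$ always, and $\mathsf d\lesssim\varrho/\de$ if $\varrho$ is at most an absolute constant. So (S2) is justified by Lemma \ref{l:height} and \eqref{e:step}; at level $0$ and negative height, $\mathsf d\lesssim1$ holds trivially. Rule (S3) is correct because the listed points belong to $J_k$, and (S5) follows from Lemma \ref{l:dist}.
\end{proof}

\subsection{Counting the moves}
We use a consequence of the Schwarz Lemma. Suppose that a hyperbolic orbifold is punctured at a regular point, or is given a cone point of order two there. Then at distance at most $\Delta$ from this point its metric grows by a factor at least
\begin{equation}\label{e:gain}
\frac{1+t}{2\sqrt t}>1,\qquad t=\tanh(\Delta/2).
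\end{equation}
To see this, lift to the universal cover and compare with a disk having a single cone point.

Let $v_0$ be a vector of length $2^{-n}$ at $z_0$, and let $v=Df^m(v_0)$ be the vector of a state. Write $\|v\|$ for its hyperbolic norm in $\CC\setminus\cP$, taken to be infinite on $\cP$. This norm does not decrease with time, and $\|v_0\|\gtrsim2^{-n}$.

Call a state at which the algorithm does not stop an \emph{exit} if an Up move is made from it, or if $k=0$ and $z\notin X_0$.

\begin{lem}\label{l:exit}
At an exit of level $k$ we have $2^{-n}\lesssim\|v\|\lesssim\de$. Moreover, $\|Df^j(v)\|\ge(1+c)\|v\|$ for all $j\ge Mq_k$.
\end{lem}
\begin{proof}
Let $k\ge1$. Then $z\notin X_k$, and $\hgt z$ is bounded. The path of Lemma \ref{l:X}(a), up to the height $-Y_0$, can be replaced by a grid path of absolutely bounded length at distance at least $\ve/2$ from $\cP_k\cup\{0\}$. Its lift from $\zeta$ stays well inside $W_k$. Continue the lift below the height $-Y_0$ to the point $\zeta_*$ of Lemma \ref{l:pre}. By Lemma \ref{l:pc}, a definite neighborhood of the whole path is disjoint from $\Psi_k^{-1}(\cP)$. Hence $\|v\|\lesssim\de$, and $\Psi_k(\zeta)$ is at a bounded hyperbolic distance from a point of $f^{-j}(\cP)\setminus\cP$. The map $f^j:\CC\setminus f^{-j}(\cP)\to\CC\setminus\cP$ is a covering, so \eqref{e:gain} gives the expansion.

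Exits of level $0$ lie in a compact subset of $\Omega$, so it is enough to check that $f^{-1}(\cP)$ meets $\Omega$. Otherwise $f(\Omega)\subset\Omega$, so $\Omega$ is the basin of infinity and $J\subset\cP$. But the repelling point $\sigma_0$ is not in $\cP$, by Lemma \ref{l:pass} and (F4).
\end{proof}

The exits cut the run into stretches which we call \emph{descents}. After the first move of a descent, the level never decreases.

\begin{lem}\label{l:descent}
A descent has $O(n^2)$ moves, and $\de\ge2^{-O(n)}$ throughout it.
\end{lem}
\begin{proof}
At the start $\de\gtrsim2^{-n}$. Call a state produced by a Down move an \emph{arrival}. By Lemma \ref{l:X}(b) and the choice of $X_0$, only boundedly many consecutive states of a descent are not arrivals. By \eqref{e:step} it is thus enough to count the arrivals and to bound $\de$ at them.

An arrival from which a Turn is made is the last one. Call an arrival \emph{deep} if $|z|<c_1$, where $c_1$ is small in terms of $L$. From a deep arrival the orbit reaches $\cG_k$ inside $D(0,2c_1)$, by (F4), and $\de$ changes at most by a factor of $2$. The Down move then multiplies $\de$ by at least $4$. So $\de$ at least doubles from a deep arrival to the next arrival. Call the remaining arrivals \emph{moderate}; their heights are bounded. It suffices to show that there are $O(n)$ of them, and that $\de\ge2^{-O(n)}$ at each. This bound holds at the first moderate arrival, by what we have just said.

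Let $\cS_t$ be the plane with cone points of order two at $f^i(\cv)$, $0\le i<t$, and let $\|\cdot\|_t$ be its hyperbolic norm, for $t\ge3$. The critical point of $f$ is not periodic. So $f^j$ is an orbifold covering onto $\cS_{t+j}$ from an orbifold whose cone points include those of $\cS_t$. Hence
$$\|Df^j(v)\|_{t+j}\ge\|v\|_t.$$
To an arrival of level $k$ attach the number $\mathcal N=\|v\|_{10q_k}$. The preceding arrival of the descent, if any, occurred at most $2q_k$ iterates earlier, and $10q_{k-1}+2q_k\le5q_k$. So its number is at most $\|v\|_{5q_k}$, and $\mathcal N$ does not decrease.

By Lemma \ref{l:pc}, the cone points of $\cS_{10q_k}$ in the chart $\Psi_k$ are lifts of $f_k^i(\cv)=\chi_k(i+1)$ with $i\le10$. They are uniformly separated, and include $x_k$, $x_k+1$, $x_k+2$. Let $\varrho$ be the minimum of $1$ and the distance from $\zeta$ to these cone points. At a moderate arrival, the Koebe Theorem and the Schwarz Lemma give
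$$\de\lesssim\mathcal N\lesssim\de\varrho^{-1/2}.$$
If the algorithm does not stop there, then $\varrho\gtrsim\de$ by (S3), so $\mathcal N\lesssim\de^{1/2}\lesssim1$. Since $\mathcal N\ge2^{-O(n)}$ at the first moderate arrival, we get $\de\gtrsim\mathcal N^2\ge2^{-O(n)}$ at the later ones.

Finally, a representative of $f_k^6(\cv)$ gives a cone point of $\cS_{10q_k}$ which is a regular point of $\cS_{5q_k}$. It lies at a bounded $\cS_{5q_k}$-distance from a moderate arrival. By \eqref{e:gain}, $\mathcal N$ grows by a definite factor at each moderate arrival after the first. So there are $O(n)$ of them.
\end{proof}

\begin{lem}\label{l:count}
The algorithm stops after $O(n^5)$ moves.
\end{lem}
\begin{proof}
Let $k_1,k_2,\dots$ be the levels of the successive exits. Then $k_{i+1}\ge k_i-1$, and by Lemma \ref{l:descent} both $k_1$ and $k_{i+1}-k_i$ are at most $O(n^2)$.

If $k_{i+1}>k_i$, a Down move from level $k_i$ lies between the two exits. It takes time at least $Lq_{k_i}/4\ge Mq_{k_i}$.

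If $k_{i+1}=k_i=k$, the time between the exits is $\gtrsim q_k$. This is trivial for $k\le1$. For $k\ge2$, the orbit of $f_{k-1}$ starts in the window, to the right of the region where Down is allowed, and later enters this region. A point of the region has only one preimage in $U_{k-1}'$, because $|f_{k-1}(z)|\asymp|z|$. So the orbit enters from the left, and the Down move is made with $\Re\xi\le L+1$. It takes time at least $q_k/3$.

By Lemma \ref{l:exit}, $\|v\|$ therefore grows by a factor $1+c$ at each increase of $k_i$, and during each sufficiently long constant run. At exits $2^{-n}\lesssim\|v\|\lesssim1$. So there are $O(n)$ increases, hence $O(n^3)$ decreases, and $O(n^3)$ exits in all.
\end{proof}

\subsection{Proof of Theorem \ref{t:alg}}
We store $z$ through $\log z$. Consider a Down move. Since $|z-\sigma_k|\gtrsim\de$, the relevant lift $s$ is within $O(\log(1/\de))$ of the strip $0\le\Re s\le1/\al_k$. Its distance to $0$ or to $1/\al_k$ is $O\big((1+|\hgt z|+\log(1/\de))/\de\big)$. By Lemmas \ref{l:descent} and \ref{l:count}, all heights are thus at most $2^{n^{O(1)}}$, and all levels are $n^{O(1)}$. There are $O(n)$ candidate lifts to test. So Lemma \ref{l:num} performs each move, and each test other than the final comparisons in (S2) and (S5), in polynomial time.

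In logarithmic coordinates each move is defined on a disk of radius $2^{-O(n)}$ about the current point, with derivative at most $2^{O(n)}$. A working precision of $n^{O(1)}$ bits therefore keeps the computed run within the slack of an exact one.

For (a), answer near under all of the rules (S2)--(S5). This is correct for $K$, because whenever these rules answer far, the point lies in $K$. Only the numbers $\al_k$ have been used.

For (b), the oracle gives $\al_k$, and it gives $b_k$ within $1$ unless $b_k$ exceeds all heights that occur. This settles (S2). In (S5), if $\mu\le|z|/10$ the answer is near, by (F2). Otherwise $\mu\asymp\max\{|z|,\al_k\}$. We compute $\log\mu$ from $\log z$, $\sigma_k/\al_k$ and the truncated $\log(1/\al_k)$. The product $\mu b_{k+1}$ is then found from logarithms, or recognized as too large to matter. The product $\mu y_k(z)$ is computed directly if $|z|\le2|\sigma_k|$, where no truncation of $\log(1/\al_k)$ occurs. If $|z|>2|\sigma_k|$, we expand $\log|1-\sigma_k/z|$ in powers of $\sigma_k/z$ and cancel $\al_k$. Both products are obtained within $\de$. \qed

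\begin{proof}[Proof of Corollary \ref{c:easy}]
Let $a_k=N2^{q_k}$. Since $\be_{k-1}\ge1/(2q_k)$, we have $B(\theta)=\infty$, so $J_\theta=K_\theta$. The numbers $\min\{a_k,2^p\}$, and hence the $\al_k$, are computable in time polynomial in $k$ and $p$. Apply Theorem \ref{t:alg}(a). If the entries are bounded, $\al_k$ and $B(\al_k)$ are computed within $2^{-p}$ from $O(k+p)$ digits of $\theta$. Apply Theorem \ref{t:alg}(b).
\end{proof}

\section{Proving the Main Theorem}\label{s:proof}

We first recover the Brjuno sum from the picture.

\begin{lem}\label{l:decode}
Let $\theta$ be of high type, with $B(\theta)<\infty$. Given a pixel function of $J$ and an oracle for the numbers $\min\{2^p,\log(1/\al_k)\}$, one can compute $B(\theta)$ within $O(2^{-n})$ in polynomial time, using resolutions $O(n)$.
\end{lem}
\begin{proof}
For large $n$, find $1\le k\le n$ with $\be_k\le2^{-n}\le2\be_{k-1}$. Write $\al=\al_k$ and $b=b_{k+1}$. Then $B(\al)\le2^{n+1}B(\theta)$, and
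$$B(\theta)=\sum_{j\le k}\be_{j-1}\log(1/\al_j)+2\pi\be_{k-1}\,\al b.$$
The sum is computable in polynomial time. So it suffices to find $\al b$ within $O(\epsilon)$, where $\epsilon=\max\{\al,\ c_2\,2^{-n}/\be_{k-1}\}$ and $c_2$ is a small absolute constant.

For $-1\le t\le C2^n$ consider the point $z(t)=\sigma_k/(1+e^{2\pi t})$ at level $k$. Here $|z(t)-\sigma_k|\asymp\al$, and
$$Y(t):=\al\,y_k(z(t))=t+\al\Im\gamma\cdot\log|z(t)-\sigma_k|$$
is a poly-time, uniformly Lipschitz function. Let $\varrho(t)=\dist(z(t),J_k)/|z(t)|$. By Lemma \ref{l:dist}, with absolute constants,
$$\begin{aligned}
Y(t)\le\al b\ &\Longrightarrow\ \varrho(t)\lesssim\al\le\epsilon,\\
Y(t)-\al b\ge C\al\ &\Longrightarrow\ \varrho(t)\gtrsim\min\{1,Y(t)-\al b\}.
\end{aligned}$$

Let $\zeta$ represent $z(t)$. Its height is positive and at most $2^{O(n)}$, and $\al_j\ge2^{-n-1}$ for $j<k$. So Lemma \ref{l:num} computes $\Psi_k(\zeta)$ and $|\Psi_k'(\zeta)|$. Query the pixel function at $\Psi_k(\zeta)$ with pixel size $\asymp\lambda\epsilon|\Psi_k'(\zeta)|$, where $\lambda$ is a large absolute constant. By the choice of $c_2$ and $N$, the product $\lambda\epsilon$ is small. By the Koebe Theorem, the answer $0$ implies $Y(t)>\al b$, and the answer $1$ implies $Y(t)\le\al b+O(\epsilon)$.

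The points visited by the maps $\ell_j$ have positive height, so $|\ell_j'|\asymp|\chi_j-\sigma_j|\gtrsim\al_j$. Thus $|\Psi_k'(\zeta)|\ge c^k\be_{k-1}|\Psi_k(\zeta)|$. The resolution is therefore $O(n)$, unless $\Psi_k(\zeta)$ lies in a fixed small disk inside the Siegel disk. In that case $\varrho(t)\gtrsim1$, and we use the answer $0$ without a query.

The answer is $1$ at $t=-1$ and $0$ at $t=C2^n$. After $O(n)$ bisections we have two values of $t$ within $\epsilon$ of each other with different answers. For either of them $\al b=Y(t)+O(\epsilon)$.
\end{proof}

Next we prescribe the Brjuno sum. Fix an integer $B_*\ge2\log(N+1)+1$, and put
$$x=B_*+\sum_{j\in A}4^{-j}.$$
The number $x$ and the set $A$ are computed from each other in polynomial time. Let $\xi_i$ be the same sum restricted to those $j\le i$ which appear in the first $i$ steps of an enumeration of $A$. Then $\xi_i\nearrow x$, and $\xi_i$ is computable in time polynomial in $i$. Write $H_k=\sum_{j<k}\be_{j-1}\log(1/\al_j)$.

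\begin{lem}\label{l:encode}
There is $\theta$ of high type such that $B(\theta)=x$ and $x-H_k\ge2^{-k-2}$ for all $k$, and such that $\log(1/\al_k)$ is computable within $2^{-p}$ in time polynomial in $k$ and $p$, without any oracle.
\end{lem}
\begin{proof}
We set $a_k=N$, except at positions $k_1<k_2<\cdots$, where $a_{k_i}=2^{M_i}$. Take $k_1$ large and $k_{i+1}=k_i+M_i$. Let $\hat H_i$ be the sum $H_{k_i}$ for the rational number with entries $a_0,\dots,a_{k_i-1}$. Let $M_i$ be an integer within $2$ of
$$q_{k_i}(\xi_i-2^{-i}-\hat H_i)/\log2.$$
We claim that, however the expansion continues after the position $k_i$,
\begin{equation}\label{e:ind}
M_i\ge2^{-i-1}q_{k_i}\qquad\text{and}\qquad|H_{k_i+1}-(\xi_i-2^{-i})|\le2^{-i-3}.
\end{equation}

The first inequality holds for $i=1$, because $\hat H_1\le2\log(N+1)$. Suppose it holds for $i$. Since $\al_{k_i}\le2^{-M_i}$, each $\log(1/\al_j)$ with $j<k_i$ is within $2^{-M_i}$ of its value for the rational number. So $H_{k_i}=\hat H_i+O(k_i2^{-M_i})$. Also $\be_{k_i-1}=1/(q_{k_i}+\al_{k_i}q_{k_i-1})$, so the next term of the series is $\xi_i-2^{-i}-\hat H_i+O(1/q_{k_i})$. As $q_{k_i}\ge N^{k_i}$ and $k_1$ is large, the second inequality follows. The block of entries $N$ after the position $k_i$ contributes $O(2^{-M_i})$. Hence $\xi_{i+1}-2^{-i-1}-\hat H_{i+1}\ge2^{-i-2}$, which gives the first inequality for $i+1$.

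By \eqref{e:ind}, $B(\theta)=\lim H_{k_i+1}=x$. Also $x-H_k\ge2^{-i-1}$ whenever $k\le k_i+1$, and we may take $i=k+1$.

Since $\sum_{j<i}M_j\le k_i$, we have $q_{k_i}\le2^{O(k_i)}$. So $M_i$ has $O(k_i)$ binary digits, and is computed in time polynomial in $k_i$. The first $k+p$ entries, with the large ones given by their exponents, are therefore found in polynomial time. They determine $\log(1/\al_k)$ to the required precision.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\theta$ from Lemma \ref{l:encode}. It is a Siegel parameter, and it is poly-time. By Theorem \ref{t:alg}(a), so is $K_\theta$. We have
$$\log B(\al_k)=\log(x-H_k)+\sum_{j<k}\log(1/\al_j).$$
Since $x-H_k\ge2^{-k-2}$, this is computed within $2^{-p}$ in polynomial time from $O(k+p)$ digits of $x$. By Theorem \ref{t:alg}(b), $J_\theta$ is computable in polynomial time with an oracle for $A$. Conversely, Lemma \ref{l:decode} computes $x$, and hence $A$, in polynomial time from any pixel function of $J_\theta$.
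\end{proof}

\begin{proof}[Proof of Corollary \ref{c:tight}]
We use Rabin's diagonalization \cite{Ra}. Let $T_1(j)\ge j$ be nondecreasing and time-constructible. At each $j$, disagree with the first machine of index at most $j$, not yet defeated, which halts on $j$ within $T_1(j)$ steps. This defines a set $A$, decidable in time $T_1(j)^{O(1)}$, such that every machine deciding $A$ takes more than $T_1(j)$ steps for all large $j$. Let $\theta$ be given by the Main Theorem. Deciding ``$j\in A$'' takes $j^{O(1)}$ steps and queries of resolution at most $Cj$, and an oracle for $\theta$ is simulated at polynomial cost. The degrees of these polynomials do not depend on $A$.

For (a), take $T_1(j)=T(j^2)^D$ with $D$ large. The upper bound follows from the Main Theorem. Suppose an algorithm for $J_\theta$ ran in time $T(n)$ for infinitely many $n$. For the corresponding $j=\lfloor n/C\rfloor$ it would decide $A$ in fewer than $T_1(j)$ steps, which is impossible.

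For (b), take $T_1(j)\ge2^{h(j^2)+j}$. Suppose a machine produced $2^{-m}$-approximations within $h(m)$ steps for infinitely many $m$. Given $j$, run it in parallel for all $m$ with $Cj+3\le m\le C(j+1)+3$, and answer the queries from the first output. This decides $A$, and takes fewer than $T_1(j)$ steps for infinitely many $j$, a contradiction.
\end{proof}

\end{document}
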